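# A short proof of the existence of self-similar solutions of the Boltzmann equation for cutoff Maxwell molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Yang and Yang recently constructed global forward self-similar solutions of the spatially inhomogeneous Boltzmann equation for cutoff Maxwell molecules, with small, singular, homogeneous data of infinite mass. We prove their theorem in full with four elementary lemmas and one application of the contraction principle. The idea is to bound solutions with one scale-invariant weight and to measure their differences with a larger one. The proof also gives uniqueness among small solutions, and it applies to data that are not homogeneous and satisfy no support condition.

## 1. Introduction

### 1.1. Setting

We consider

$$
\partial_t f+v\cdot\nabla_x f=Q^+(f,f)-\beta\rho_f f,\qquad t>0,\quad x,v\in\mathbb R^3, \tag{1}
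$$

where $\rho_f(t,x)=\int f(t,x,v)\,dv$, $\ \beta=2\pi\int_{-1}^1b(z)\,dz$, and

$$
Q^+(F,G)(v)=\int_{\mathbb R^3}\int_{\mathbb S^2}b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)F(v')G(v_*')\,d\sigma\,dv_*,
$$

$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
$$

Throughout, $b\ge0$ is a Borel function with

$$
\Lambda:=\int_{-1}^1b(z)\big[(1-z)^{-3/2}+(1+z)^{-3/2}\big]\,dz<\infty. \tag{2}
$$

In particular $\beta\le2\pi\Lambda$. Write

$$
h^\#(t,y,v)=h(t,y+tv,v),\qquad A_h(s,t)=\beta\int_s^t\rho_h(\theta,y+\theta v)\,d\theta ,
$$

suppressing the dependence of $A_h$ on $(y,v)$. Given an initial datum $f_0$, define

$$
(\mathcal Tf)^\#(t,y,v)=e^{-A_f(0,t)}f_0(y,v)+\int_0^te^{-A_f(s,t)}\,Q^+(f,f)^\#(s,y,v)\,ds. \tag{3}
$$

As in [NYY], a *mild solution with trace $f_0$* is a measurable $f\ge0$ such that:

- $\rho_f$ is finite almost everywhere;
- for almost every $(y,v)$, both $A_f(0,t)$ and $\int_0^tQ^+(f,f)^\#\,ds$ are finite for all $t>0$;
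- $f=\mathcal Tf$ almost everywhere.

Fix $m>1$, and put $\alpha=1-1/m\in(0,1)$ and

$$
\varrho(y,v)=\max\{|y|^{1/m},|v|\},\qquad \varrho_m(y,v)=(|y|^2+|v|^{2m})^{1/(2m)}.
$$

Then $\varrho\le\varrho_m\le\sqrt2\,\varrho$. We write $\langle X\rangle=(1+|X|^2)^{1/2}$.

### 1.2. The theorem and its known proof

**Theorem 1** (Nguyen–Yang–Yang [NYY, Theorem 1.2]). *Let $m>1$, and let $b$ be bounded and satisfy (2). Let $0\le\phi\in L^\infty(\mathbb S^2\times\mathbb R^3)$ be nonzero, with $\phi(\omega,z)=0$ for $|z|>R_0$. Set*

$$
f_0(x,v)=\varepsilon|x|^{-(m+2)/m}\,\phi\Big(\frac x{|x|},\frac v{|x|^{1/m}}\Big)\quad(x\neq0),\qquad f_0(0,v)=0 .
$$

*There are $\varepsilon_0,C>0$, depending only on $m,b,\phi$, such that for $0<\varepsilon\le\varepsilon_0$ equation (1) has a nonnegative, nonzero, global mild solution with trace $f_0$. It has a representative $f$, locally absolutely continuous along each characteristic with $(y,v)\ne(0,0)$, with the following properties.*

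*(i) $f(t,x,v)=r^{m+2}f(r^{m-1}t,r^mx,rv)$ for every $r>0$.*

*(ii) $0\le f^\#(t,y,v)\le C\varepsilon\varrho_m(y,v)^{-(m+2)}$ and $\rho_f(t,x)\le C\varepsilon t^{-1}\langle x/t^{m/(m-1)}\rangle^{-(m-1)/m}$.*

*(iii) $f^\#(t,\cdot,\cdot)\to f_0$ in $L^\infty_{\rm loc}(\mathbb R^6\setminus\{(0,0)\})$ as $t\downarrow0$.*

*(iv) $\int_{\mathbb R^6}f(t,x,v)\,dx\,dv=\infty$ for every $t>0$.*

The small-data theory near vacuum goes back to Illner and Shinbrot [IS], and was extended to polynomial weights by Bellomo and Toscani [BT, T]. More recent theories use $L^2$-based or $L^1$-based spaces [CDP, N]. These results do not cover Theorem 1, whose data lie in no $L^p(\mathbb R^6)$.

To my knowledge, the only previous proof is the one in [NYY]. It has four stages.

1. A bilinear estimate is proved through the Carleman representation and used to solve the equation without its loss term.
2. That solution starts a Kaniel–Shinbrot iteration [KS], following [CDP]. This gives a lower and an upper limit.
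3. The difference of the limits is shown to vanish to every order at $t=0$ on an annulus. This uses collision trees, the support condition on $\phi$, and stopped characteristics on nested annuli.
4. By self-similarity the difference has finite mass. Comparing its mass balance with its scaling law shows that it is zero.

### 1.3. What is new

We replace all four stages by showing that the map $\mathcal T$ in the definition of a mild solution is itself a contraction. This gives the following more general result, from which Theorem 1 follows in a few lines.

**Theorem 2.** *Let $m>1$ and assume (2). There are $\eta_0,C>0$, depending only on $m$ and $\Lambda$, with the following property. Let $0<\eta\le\eta_0$, and let $f_0$ be a Borel function with*

$$
0\le f_0\le\eta\,\varrho^{-(m+2)} .
$$

*Then (1) has a mild solution $f$ with trace $f_0$ such that $f^\#=(\mathcal Tf)^\#$ for all $t>0$ and all $(y,v)\ne(0,0)$. Moreover:*

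*(a) $0\le f^\#(t,y,v)\le2\eta\,\varrho(y,v)^{-(m+2)}$ and $\rho_f(t,x)\le C\eta\min\{t^{-1},|x|^{-\alpha}\}$.*

*(b) $|f^\#(t,y,v)-f_0(y,v)|\le C\eta^2\,t^{1/m}\varrho(y,v)^{-(m+2)-\alpha}$.*

*(c) If $f_0(r^my,rv)=r^{-(m+2)}f_0(y,v)$ for all $r>0$, then $f$ satisfies (i). If in addition $f_0$ is not zero almost everywhere, then $f$ satisfies (iv).*

*(d) Every mild solution $g$ with trace $f_0$ and $g^\#\le2\eta_0\varrho^{-(m+2)}$ almost everywhere equals $f$ almost everywhere.*

Thus existence needs neither homogeneity, nor a support condition, nor boundedness of $b$. The uniqueness statement (d) is not in [NYY], and it is not needed for Theorem 1.

**The idea.** Along the characteristic issued from $(y,v)$, the natural bound for a solution is $W=\varrho(y,v)^{-(m+2)}$, and the dimensionless time is $\tau=t/\varrho(y,v)^{m-1}$. For large $\tau$ the density of $W$ is of order $1/t$, so its time integral grows like $\log\tau$. This spoils the direct Lipschitz estimate for $\mathcal T$ in the norm $\sup|f|/W$.

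However, the bound $f\le2\eta W$ requires no estimate of the loss term, because $e^{-A_f}\le1$. We therefore keep that bound, but measure differences with the larger weight $E=(1+\tau)W$, which absorbs the growth. This costs nothing, because $E$ satisfies the same density bound as $W$. The same fact gives $Q^+(W,W)$ an extra decay factor $(1+\tau)^{-1}$, which replaces the Carleman computation.

**Credit.** The weight $W$ comes from [NYY], and Lemmas 1 and 2 below strengthen Lemmas 3.5 and 3.6 there. Lemma 3 is a classical change of variables, familiar from the cancellation lemma of [ADVW]; it is also Lemma 5.1 of [NYY]. The use of the collision invariant $|x-tv|^2$ goes back to [IS]. Splitting the gain term according to which incoming particle is larger is classical in pointwise estimates; see [A] and [NYY, Lemma 5.2]. Contracting in a weak metric on a ball of a stronger norm is a standard device; see for example [K]. Everything we use is proved below.

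## 2. Four lemmas

In Sections 2 and 3, $C$ depends only on $m$ and $\Lambda$. For $t>0$ define

$$
R(t,x,v)=\varrho(x-tv,v),\qquad \tau=\frac t{R^{m-1}},\qquad W=R^{-(m+2)},\qquad E=(1+\tau)W,
$$

$$
D(t,x)=\min\{t^{-1},|x|^{-\alpha}\}.
$$

The functions $R$ and $W$ are constant along characteristics, and $R$ vanishes only on the characteristic $x=v=0$. We set $W$, $E$, $f$ and $\mathcal Tf$ equal to zero there. Pointwise statements in phase space refer to the other points.

Under the dilation

$$
(t,x,v)\mapsto(r^{m-1}t,\,r^mx,\,rv), \tag{4}
$$

$\tau$ is unchanged, $R$ is multiplied by $r$, $W$ and $E$ by $r^{-(m+2)}$, and $D$ by $r^{1-m}$.

**Lemma 1.** *We have $\rho_W\le\rho_E\le CD$.*

*Proof.* The first inequality is clear. Under (4), both $\rho_E$ and $D$ are multiplied by $r^{1-m}$. So we may assume $D(t,x)=1$, that is, $\max\{t,|x|\}=1$. Then

$$
E\le R^{-(m+2)}+R^{-(2m+1)}.
$$

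Since $m>1$, both $m+2$ and $2m+1$ lie in the interval $(3,3m)$. For $k$ in this interval,

$$
\int R^{-k}\,dv\le\int_{|v|\ge1/2}|v|^{-k}\,dv+\int_{|v|<1/2}|x-tv|^{-k/m}\,dv .
$$

The first integral is finite because $k>3$. If $|x|=1$, then $|x-tv|\ge1/2$ in the second integral, so it is bounded. Otherwise $t=1$ and $|x|<1$. The second integral is then at most $\int_{|u|<2}|u|^{-k/m}du$, which is finite because $k<3m$. ∎

**Lemma 2.** *Let $(y,v)\ne(0,0)$ and $T=\varrho(y,v)^{m-1}$. For all $t>0$,*

$$
\int_0^tD(s,y+sv)\,ds\le2m\Big(\frac tT\Big)^{1/m},\qquad \int_0^\infty\frac{D(s,y+sv)}{1+s/T}\,ds\le2m+1 .
$$

*Proof.* Both statements are invariant under (4), so we may assume $\varrho(y,v)=T=1$. We claim that, for some $s_0\in\mathbb R$,

$$
D(s,y+sv)\le|s-s_0|^{-\alpha}\qquad\text{for all }s>0.
$$

If $|v|=1$, take $s_0=-y\cdot v$. Then $|y+sv|\ge|(y+sv)\cdot v|=|s-s_0|$.

Otherwise $|y|=1$ and $|v|<1$, and we take $s_0=1$. For $s<1$ we have $|y+sv|\ge1-s$. For $s>1$ we have $D\le s^{-1}\le s^{-\alpha}\le(s-1)^{-\alpha}$. This proves the claim.

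The integral of $|s-s_0|^{-\alpha}$ over any interval of length $t$ is at most $2\int_0^tu^{-\alpha}du=2m\,t^{1/m}$, which is the first bound. For the second, use the first on $(0,1)$ and bound the integrand by $s^{-2}$ on $(1,\infty)$. ∎

**Lemma 3.** *For every Borel function $h\ge0$ on $\mathbb R^3$ and every $v\in\mathbb R^3$,*

$$
\int_{\mathbb R^3}\int_{\mathbb S^2}b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)\big[h(v')+h(v_*')\big]\,d\sigma\,dv_*=2^{5/2}\pi\Lambda\int_{\mathbb R^3}h .
$$

*Proof.* Write $v_*=v-r\omega$ with $r>0$ and $\omega\in\mathbb S^2$. Then $v'=v-ru_-$ and $v_*'=v-ru_+$, where

$$
u_\pm=\frac{\omega\pm\sigma}2,\qquad|u_\pm|^2=\frac{1\pm\omega\cdot\sigma}2 .
$$

For $n\in\mathbb S^2$ put $H(n)=\int_0^\infty h(v-rn)\,r^2dr$, so that $\int_{\mathbb S^2}H=\int_{\mathbb R^3}h$. Integrating first in $r$, the left side of the lemma becomes

$$
\sum_\pm\int_{\mathbb S^2}\int_{\mathbb S^2}H\Big(\frac{u_\pm}{|u_\pm|}\Big)\,\frac{b(\omega\cdot\sigma)}{|u_\pm|^3}\,d\sigma\,d\omega .
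$$

The measure $b(\omega\cdot\sigma)|u_\pm|^{-3}d\sigma\,d\omega$ is invariant under simultaneous rotations of $\omega$ and $\sigma$. Its total mass is $4\pi c_\pm$, where

$$
c_\pm=2\pi\int_{-1}^1b(z)\Big(\frac{1\pm z}2\Big)^{-3/2}dz<\infty .
$$

Its image under $(\omega,\sigma)\mapsto u_\pm/|u_\pm|$ is a rotation-invariant measure on $\mathbb S^2$ of the same mass, and hence equals $c_\pm$ times surface measure. Since $c_++c_-=2^{5/2}\pi\Lambda$, the lemma follows. ∎

**Lemma 4.** *We have*

$$
Q^+(W,W)\le C\,\frac{WD}{1+\tau},\qquad Q^+(E,W)+Q^+(W,E)\le C\,WD .
$$

*Proof.* Fix $(t,x,v)$ with $R>0$. Write $R',\tau',W',E'$ for the values at $(t,x,v')$, and $R_*',\tau_*',W_*',E_*'$ for those at $(t,x,v_*')$. With $\kappa=2^{(m+2)/2}$, we claim that

$$
W'W_*'\le\frac{\kappa W}{1+\tau}\,(E'+E_*'),\qquad E'W_*'+W'E_*'\le2\kappa W\,(E'+E_*'). \tag{5}
$$

The lemma follows by integrating (5) against $b\,d\sigma\,dv_*$ and applying Lemma 3 with $h=E(t,x,\cdot)$, and then Lemma 1.

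To prove (5), note that conservation of momentum and energy gives

$$
|v'|^2+|v_*'|^2=|v|^2+|v_*|^2,\qquad|x-tv'|^2+|x-tv_*'|^2=|x-tv|^2+|x-tv_*|^2 .
$$

With $L=\max\{R',R_*'\}$ we get $|v|^2\le2L^2$ and $|x-tv|^2\le2L^{2m}$. Hence $R\le\sqrt2\,L$.

The inequalities (5) are symmetric in $v'$ and $v_*'$, and their left sides vanish if $R'R_*'=0$. So we may assume $0<R'\le R_*'$. Then $\tau_*'\le\tau'$ and $R_*'\ge R/\sqrt2$. Since $W=R^{-(m+2)}$ and $W/(1+\tau)=(R^{m+2}+tR^3)^{-1}$, the last inequality gives

$$
W_*'\le\kappa W,\qquad\frac{W_*'}{1+\tau_*'}\le\frac{\kappa W}{1+\tau}.
$$

Therefore

$$
W'W_*'=E'\,\frac{W_*'}{1+\tau'}\le E'\,\frac{W_*'}{1+\tau_*'}\le\frac{\kappa W}{1+\tau}\,E'
$$

and

$$
E'W_*'+W'E_*'=(2+\tau'+\tau_*')\,W'W_*'\le2E'W_*'\le2\kappa WE' .
$$

This proves (5). ∎

## 3. Proof of Theorem 2

We integrate Lemmas 4 and 1 along the characteristic issued from $(y,v)\neq(0,0)$. On it $W$ is constant, and $\tau=s/T$ at time $s$. By Lemma 2 there is a constant $K=K(m,\Lambda)\ge1$ such that

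$$
\int_0^tQ^+(W,W)^\#\,ds\le KW, \tag{6}
$$

$$
\int_0^t\big[Q^+(E,W)+Q^+(W,E)\big]^\#\,ds\le K\tau^{1/m}W, \tag{7}
$$

$$
A_E(0,t)\le K\tau^{1/m}. \tag{8}
$$

Here and below, the weights on the right are evaluated at $(t,y+tv,v)$. Set $\eta_0=1/(8K)$ and let $0<\eta\le\eta_0$.

**The space.** Let $X_\eta$ be the set of Borel functions on $(0,\infty)\times\mathbb R^6$ with $0\le f\le2\eta W$ everywhere. Give it the metric

$$
d(f,g)=\sup_{R>0}\frac{|f-g|}E .
$$

The map $f\mapsto f/E$ identifies $X_\eta$ with the set of Borel functions on $\{R>0\}$ lying between $0$ and $2\eta/(1+\tau)$, with the uniform metric. Hence $X_\eta$ is complete.

**$\mathcal T$ maps $X_\eta$ into itself.** Let $f\in X_\eta$. Then $\mathcal Tf$ is nonnegative, and it is Borel by Tonelli's theorem. The exponentials in (3) are at most $1$, so (6) gives

$$
(\mathcal Tf)^\#\le f_0+\int_0^tQ^+(f,f)^\#\,ds\le(\eta+4K\eta^2)\,W\le2\eta W. \tag{9}
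$$

**$\mathcal T$ is a contraction.** Let $f,g\in X_\eta$ and $\delta=d(f,g)$, so that $|f-g|\le\delta E$. The function $a\mapsto e^{-a}$ is $1$-Lipschitz on $[0,\infty)$. Hence (8) gives, for $0\le s\le t$,

$$
\big|e^{-A_f(s,t)}-e^{-A_g(s,t)}\big|\le\delta A_E(0,t)\le K\delta\tau^{1/m}.
$$

By bilinearity and positivity of $Q^+$,

$$
|Q^+(f,f)-Q^+(g,g)|\le Q^+(|f-g|,f)+Q^+(g,|f-g|)\le2\eta\delta\big[Q^+(E,W)+Q^+(W,E)\big].
$$

Subtract the formulas (3) for $f$ and $g$, and use (9) and (7):

$$
\begin{aligned}
|\mathcal Tf-\mathcal Tg|^\#
&\le K\delta\tau^{1/m}\Big(f_0+\int_0^tQ^+(f,f)^\#\,ds\Big)+\int_0^t|Q^+(f,f)-Q^+(g,g)|^\#\,ds\\
&\le4K\eta\,\delta\,\tau^{1/m}W\le\tfrac12\,\delta E .
\end{aligned}
$$

The last step uses $4K\eta\le\frac12$ and $\tau^{1/m}\le1+\tau$. Thus $d(\mathcal Tf,\mathcal Tg)\le\frac12d(f,g)$.

By the contraction principle, $\mathcal T$ has a unique fixed point $f\in X_\eta$. Since $f\le2\eta W\le2\eta E$, the three finiteness conditions in the definition of a mild solution follow from Lemma 1, (8) and (6). So $f$ is a mild solution. By (3), $f^\#(\cdot,y,v)$ is absolutely continuous on bounded time intervals for every $(y,v)\ne(0,0)$.

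**Proof of (a).** The first bound is the definition of $X_\eta$. The second follows from Lemma 1.

**Proof of (b).** Use (3), the inequalities $1-e^{-a}\le a$ and $W\le E$, and then (8) and (7):

$$
|f^\#-f_0|\le A_f(0,t)f_0+\int_0^tQ^+(f,f)^\#\,ds\le6K\eta^2\tau^{1/m}W .
$$

This is (b), because $\tau^{1/m}W=t^{1/m}\varrho(y,v)^{-(m+2)-\alpha}$.

**Proof of (c).** Let $S_rg(t,x,v)=r^{m+2}g(r^{m-1}t,r^mx,rv)$. Since $S_rW=W$, the map $S_r$ preserves $X_\eta$. Rescaling the velocity integrals gives

$$
\rho_{S_rg}(t,x)=r^{m-1}\rho_g(r^{m-1}t,r^mx),\qquad Q^+(S_rg,S_rg)=r^{m-1}S_rQ^+(g,g).
$$

In (3), the factors $r^{m-1}$ are absorbed by rescaling the time integrals. As $f_0$ is homogeneous, it follows that $\mathcal TS_r=S_r\mathcal T$. So $S_rf$ is also a fixed point in $X_\eta$. Hence $S_rf=f$ everywhere, for every $r>0$, which is (i).

For (iv), fix $t>0$. Where $\varrho(y,v)^{m-1}\ge t$ we have $\tau\le1$, so $A_f(0,t)\le2K\eta\le\frac14$ by (8). Keeping only the first term in (3) gives

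$$
f^\#(t,y,v)\ge e^{-1/4}f_0(y,v)\qquad\text{whenever }\varrho(y,v)^{m-1}\ge t .
$$

For $j\in\mathbb Z$, let $M_j$ be the integral of $f_0$ over the shell $\{2^j\le\varrho<2^{j+1}\}$. The map $(y,v)\mapsto(r^my,rv)$ has Jacobian $r^{3m+3}$, so homogeneity gives $M_j=2^{(2m+1)j}M_0$. If $f_0$ is not zero almost everywhere, then $M_0>0$. Summing over large $j$, we obtain

$$
\int f(t,x,v)\,dx\,dv=\int f^\#(t,y,v)\,dy\,dv=\infty .
$$

**Proof of (d).** Suppose a function $h\geq 0$ is changed on a null set of $(t,x,v)$. For almost every $(t,x)$, the change is confined to a Borel null set of velocities. At such $(t,x)$ the density $\rho_h$ is unchanged. So is $Q^+(h,h)$, by Lemma 3 applied to the indicator of that set. By Fubini's theorem, $\mathcal Th$ changes only on a null set.

We may therefore assume $g\in X_{\eta_0}$, and induction gives $\mathcal T^ng=g$ almost everywhere for every $n$. The contraction argument applies with $\eta_0$ in place of $\eta$, and the fixed point in $X_{\eta_0}$ is $f$ because $X_\eta\subset X_{\eta_0}$. Thus $\mathcal T^ng\to f$ pointwise, and $g=f$ almost everywhere. ∎

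## 4. Proof of Theorem 1

Choose a Borel representative of $\phi$ that takes values in $[0,\|\phi\|_\infty]$ and vanishes for $|z|>R_0$. This changes $f_0$ only on a null set, which does not affect the statement. By its definition, $f_0$ satisfies $f_0(r^mx,rv)=r^{-(m+2)}f_0(x,v)$ and is not zero almost everywhere.

Where $f_0\ne0$ we have $|v|\le R_0|x|^{1/m}$, and so $\varrho(x,v)\le\max\{1,R_0\}|x|^{1/m}$. Hence

$$
0\le f_0\le C_\phi\,\varepsilon\,\varrho^{-(m+2)},\qquad C_\phi=\|\phi\|_\infty\max\{1,R_0\}^{m+2}.
$$

Put $\varepsilon_0=\eta_0/C_\phi$ and apply Theorem 2 with $\eta=C_\phi\varepsilon$. The resulting solution is locally absolutely continuous along characteristics, as noted in Section 3.

Part (c) gives (i) and (iv), and in particular $f$ is nonzero. Part (a) gives (ii), because $\varrho_m\le\sqrt2\,\varrho$ and, with $X=x/t^{m/(m-1)}$,

$$
\min\{t^{-1},|x|^{-\alpha}\}=t^{-1}\max\{1,|X|\}^{-\alpha}\le\sqrt2\,t^{-1}\langle X\rangle^{-(m-1)/m}.
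$$

Part (b) gives (iii), because $\varrho$ is bounded away from zero on compact subsets of $\mathbb R^6\setminus\{(0,0)\}$. ∎
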